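# Nef quotients of cotangent bundles and regular foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a projective klt pair such that $-(K_X+\Delta)$ is nef of numerical dimension $\nu$. We show that a nef locally free quotient of $\Omega^1_X$ has rank at most $\dim X-\nu$, and that this remains true after any surjective projective base change. No integrability is assumed. We give applications to regular foliations and to complete families of curves.

## 1. Introduction

Touzet conjectured that the leaves of a regular foliation on a rationally connected complex projective manifold are algebraic. For surfaces, this follows from Brunella's classification [Bru97]. Druel [Dru17] proved it when $-K_X$ is nef and big. Later work treats codimension one foliations on threefolds with $-K_X$ nef [Fig21], codimension one foliations with small singular set on weak Fano manifolds [DPPT26], and direct summands of the tangent sheaf of a variety of Fano type [Hör26].

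The global obstruction used in [Dru17] is Bott's vanishing theorem: if $\mathscr F\subset T_X$ is a regular foliation of rank $r$ on an $n$-fold, then $(K_{\mathscr F}-K_X)^{n-r+1}\equiv 0$. It requires $\mathscr F$ to be integrable and to be defined on $X$ itself. It also gives no immediate contradiction when $-K_X$ is positive only after subtracting a boundary. Our main result is an obstruction without these three restrictions, which assumes instead that the dual bundle is nef.

**Theorem 1.1.** *Let $(X,\Delta)$ be a complex projective klt pair of dimension $n\ge1$ such that $-(K_X+\Delta)$ is nef, of numerical dimension $\nu$. Let $f\colon Y\to X$ be a surjective morphism from a projective variety. If a nef vector bundle $\mathscr G$ on $Y$ is a quotient of $f^*\Omega^1_X$, then*
$$\operatorname{rank}\mathscr G\le n-\nu .$$
*In particular, if $X$ is of Fano type, then $\mathscr G=0$.*

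The bound is attained for all $n$ and $\nu$: take the product of an abelian variety $A$ with a Fano manifold, and the pull-back of $\Omega^1_A$.

**Corollary 1.2.** *Let $X$ be a manifold of Fano type, and let $\mathscr F$ be a vector bundle of rank $r$ on $X$, with $1\le r\le\dim X$ and $\mathscr F^*$ nef. Then every morphism $\mathscr F\to T_X$ drops rank along a nonempty set of dimension at least $r-1$.*

When $\mathscr F^*\otimes T_X$ is ample, this follows from the theorem of Fulton and Lazarsfeld [FL81]. In Corollary 1.2, not even $\det T_X$ is required to be nef.

For foliations we obtain the following statement, in which the foliated manifold need not be of Fano type.

**Theorem 1.3.** *Let $\mathscr F$ be a regular foliation of rank $r\ge1$ on a projective manifold $Y$. Suppose that there is a surjective morphism from $Y$ to a variety of Fano type whose restriction to each leaf is an immersion.*

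1. *The curves in $\mathbb P(\mathscr F^*)$ on which $\mathscr O(1)$ has negative degree do not lie in a closed subset of dimension less than $r$. In particular, $\mathscr F^*$ is not nef.*
2. *Suppose that $r=1$, or more generally that $\mathscr F$ is semistable on the normalization of every curve in $Y$. Then $\mathscr F$ is the relative tangent bundle of a smooth morphism with rationally connected fibers.*

Because base change is allowed, Theorem 1.1 also applies to families with many members through a general point.

**Corollary 1.4.** *Let $\mathscr C\to S$ be a smooth projective family of connected curves of positive genus over a projective variety. Let $f\colon\mathscr C\to X$ be a surjective morphism onto a positive-dimensional variety of Fano type. Then the restriction of $f$ to some member of the family is not an immersion.*

**Remark 1.5.** These results do not settle Touzet's conjecture, even on manifolds of Fano type. In rank $r\ge2$, the bundle $\mathscr F^*$ may fail to be nef although the leaves are not uniruled.

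We deduce Theorem 1.1 from the following statement, which holds for arbitrary klt pairs.

**Theorem 1.6.** *Let $(X,\Delta)$ be a projective klt pair of dimension $n\ge1$, let $f\colon Y\to X$ be a surjective morphism from a projective variety, and let $M$ be a nef Cartier divisor on $Y$. Suppose that $\mathscr O_Y(M)$ is a quotient of $f^*\Omega_X^1$ and that $N:=M-f^*(K_X+\Delta)$ is nef. Then $\nu(N)\le n-1$.*

Here is the idea of the proof. We may assume that $Y$ is smooth and $f$ is generically finite. An ample line bundle on $X$ gives a class $\alpha\in H^1(Y,f^*\Omega^1_X)$. Its image in $H^1(Y,\mathscr O_Y(M))$ defines an affine line bundle $U\to Y$. On $U$, the class $\alpha$ comes from a subsheaf of rank $n-1$, so $\alpha^n$ vanishes there. On the other hand, if $N$ is big, the Kawamata–Viehweg theorem shows that $\alpha^n$ survives on $U$, provided it is viewed in a suitable invertible subsheaf of $\omega_Y$. The klt condition supplies this subsheaf.

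When $Y=X$ is smooth, the class in $H^1(Y,\mathscr O_Y(M))$ is the classical obstruction to differentiating a line bundle along a twisted vector field. Its use to kill Chern numbers goes back to [BB70] and [CL77]. Passing to an affine bundle to trivialize a Kähler class is also a known device; see [GW20]. The point here is that the obstruction need not vanish: it suffices to control cohomology in top degree.

## 2. Recollection: pairs and foliations

We work over $\mathbb C$, and varieties are irreducible. We write $\Omega_X^1$ for the sheaf of Kähler differentials, and $\mathbb P(\mathscr G)$ for the space of rank one quotients of $\mathscr G$.

### Positivity

**2.1.** Let $D$ be a nef $\mathbb Q$-Cartier divisor on a projective variety $Y$. Its *numerical dimension* $\nu(D)$ is the largest $k$ such that $D^k\cdot A^{\dim Y-k}>0$ for an ample divisor $A$. It is independent of $A$ and is preserved by pull-back under surjective morphisms of projective varieties.

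A vector bundle $\mathscr G$ is *nef* if $\mathscr O_{\mathbb P(\mathscr G)}(1)$ is nef. A projective variety $X$ is *of Fano type* if there is an effective $\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample.

**2.2 (Kawamata–Viehweg vanishing).** Let $Y$ be a projective manifold of dimension $n$, and let $L$ be a Cartier divisor with $L\equiv P+B$. Suppose that $P$ is a nef and big $\mathbb Q$-divisor, and that $B$ is a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $H^i(Y,\mathscr O_Y(-L))=0$ for $i<n$ [KM98, Theorem 2.64].

### Pulling back top forms

**2.3.** Let $(X,\Delta)$ be a projective klt pair of dimension $n$, with $\Delta$ an effective $\mathbb Q$-divisor. Let $f\colon Y\to X$ be a generically finite surjective morphism from a projective manifold. For a nonzero rational $n$-form $\eta$ on $X$, define $\Gamma$ by
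$$\operatorname{div}(f^*\eta)+\Gamma=f^*\big(\operatorname{div}(\eta)+\Delta\big).\tag{2.1}$$
The $\mathbb Q$-divisor $\Gamma$ does not depend on $\eta$. All its coefficients are less than $1$, by [KM98, Proposition 5.20] applied to the Stein factorization of $f$.

**Lemma 2.4.** *Set $\mathscr K:=\omega_Y(\lfloor\Gamma\rfloor)$. Then $\mathscr K\subseteq\omega_Y$, and the natural map $\wedge^nf^*\Omega_X^1\to\omega_Y$ factors through $\mathscr K$.*

*Proof.* The first assertion holds because $\lfloor\Gamma\rfloor\le0$.

Let $\eta$ be a section of $\wedge^n\Omega^1_X$ over an open set $V$. If $\eta$ vanishes at the generic point, its image in $\omega_Y$ is zero. Otherwise $\operatorname{div}(\eta)+\Delta$ is effective on $V$, since $X$ is smooth in codimension one. By (2.1), the divisor $\operatorname{div}(f^*\eta)+\Gamma$ is effective on $f^{-1}(V)$. Hence so is its round-down $\operatorname{div}(f^*\eta)+\lfloor\Gamma\rfloor$, which means that $f^*\eta$ is a section of $\mathscr K$. The pull-backs of such sections $\eta$ generate $\wedge^nf^*\Omega^1_X$, and the lemma follows. ∎

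### Foliations

**2.5.** A *regular foliation* on a projective manifold $Y$ is a subbundle $\mathscr F\subseteq T_Y$ that is stable under the Lie bracket. A morphism $f\colon Y\to X$ restricts to an immersion on each leaf precisely when the composite $f^*\Omega^1_X\to\Omega_Y^1\to\mathscr F^*$ is surjective.

We will use the theorem of Bogomolov and McQuillan in the following form. If a regular foliation $\mathscr F$ is ample on some complete curve in $Y$, then all its leaves are rationally connected projective submanifolds [KST07, Theorems 1 and 2]. They are then the fibers of a smooth morphism [Hör07, Corollary 2.11].

## 3. Classes of top degree on an affine bundle

This section contains the main tool.

**Proposition 3.1.** *Let $Y$ be a variety, let $\mathscr E$ be a coherent sheaf of generic rank $n\ge1$, and let $\mathscr K$ and $\mathscr M$ be line bundles. Suppose we are given*

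- *a surjection $s\colon\mathscr E\to\mathscr M$,*
- *a morphism $\mu\colon\wedge^n\mathscr E\to\mathscr K$, and*
- *a class $\alpha\in H^1(Y,\mathscr E)$ such that $\mu(\alpha^n)\in H^n(Y,\mathscr K)$ is nonzero.*

*Then $H^{n-1}(Y,\mathscr K\otimes\mathscr M^{\otimes-j})\neq0$ for some $j\ge1$.*

*Proof.* Choose a finite affine open cover $(V_i)$ of $Y$ and a Čech cocycle $(a_{ij})$ representing $\alpha$. Let $U_i$ be the total space of $\mathscr M_{|V_i}$, and let $t_i$ be the tautological section of the pull-back of $\mathscr M$ to $U_i$. Glue the $U_i$ by the translations
$$t_j=t_i+s(a_{ij}).$$
This gives a variety $U$ with an affine morphism $p\colon U\to Y$.

*Step 1. The class $\mu(\alpha^n)$ vanishes in $H^n(U,p^*\mathscr K)$.*

Each $U_i$ is affine and $p^*s$ is surjective. Hence there are sections $b_i\in H^0(U_i,p^*\mathscr E)$ with $(p^*s)(b_i)=t_i$. The cocycle
$$a'_{ij}:=p^*a_{ij}-b_j+b_i$$
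represents $p^*\alpha$ and takes values in $\ker(p^*s)$. The pull-back of $\mu(\alpha^n)$ is therefore represented by
$$(p^*\mu)\big(a'_{i_0i_1}\wedge\cdots\wedge a'_{i_{n-1}i_n}\big).$$
The sheaf $\ker(p^*s)$ has generic rank $n-1$, so these sections vanish at the generic point of $U$. They are sections of a line bundle on a variety, so they vanish identically.

*Step 2. The kernel of $H^n(Y,\mathscr K)\to H^n(U,p^*\mathscr K)$.*

Let $\mathscr A_j\subset p_*\mathscr O_U$ be the subsheaf of functions of degree at most $j$ along the fibers. Translations preserve the degree and the leading term of a polynomial. Thus $\mathscr A_0=\mathscr O_Y$, and for $j\ge1$ there is an exact sequence
$$0\to\mathscr A_{j-1}\to\mathscr A_j\to\mathscr M^{\otimes-j}\to0 .$$
It gives an exact sequence
$$H^{n-1}(Y,\mathscr K\otimes\mathscr M^{\otimes-j})\to H^n(Y,\mathscr K\otimes\mathscr A_{j-1})\to H^n(Y,\mathscr K\otimes\mathscr A_j).\tag{3.1}$$
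Since $p$ is affine and cohomology on $Y$ commutes with direct limits, we have
$$H^n(U,p^*\mathscr K)=\varinjlim_j H^n(Y,\mathscr K\otimes\mathscr A_j).$$
By Step 1, there is a smallest $j$ such that $\mu(\alpha^n)$ maps to zero in $H^n(Y,\mathscr K\otimes\mathscr A_j)$. By assumption $j\ge1$. For this $j$, the second map in (3.1) is not injective, so the first group is nonzero. ∎

## 4. Proofs of the main results

*Proof of Theorem 1.6.* Suppose that $\nu(N)\ge n$. Let $Y'\subseteq Y$ be the intersection of $\dim Y-n$ general very ample divisors. It is a variety of dimension $n$, and it meets every fiber of $f$. Thus $Y'\to X$ is surjective and generically finite. Moreover $N^n\cdot Y'>0$.

Replacing $Y$ with a suitable resolution of $Y'$, we may assume that:

- $Y$ is smooth and $f$ is generically finite;
- $N$ is nef and big;
- the divisor $\Gamma$ of 2.3 has simple normal crossing support.

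The divisor $M$ is still nef, and we still have a surjection $s\colon f^*\Omega_X^1\to\mathscr O_Y(M)$.

Set $\mathscr E:=f^*\Omega^1_X$. This sheaf has generic rank $n$. By Lemma 2.4, we have a morphism
$$\mu\colon\wedge^n\mathscr E\to\mathscr K=\omega_Y(\lfloor\Gamma\rfloor)\subseteq\omega_Y .$$
Let $H$ be an ample Cartier divisor on $X$, and let $(g_{ij})$ be transition functions for $\mathscr O_X(H)$. The cocycle $(dg_{ij}/g_{ij})$ pulls back to a class $\alpha\in H^1(Y,\mathscr E)$. Up to a nonzero constant, the image of $\mu(\alpha^n)$ in $H^n(Y,\omega_Y)\cong\mathbb C$ is the intersection number $(f^*H)^n>0$. Hence $\mu(\alpha^n)\ne0$.

By Proposition 3.1, there is an integer $j\ge1$ such that
$$H^{n-1}\big(Y,\mathscr O_Y(-L_j)\big)\neq0,\qquad\text{where } L_j:=jM-K_Y-\lfloor\Gamma\rfloor .$$
On the other hand, (2.1) gives
$$L_j\equiv\big((j-1)M+N\big)+\{\Gamma\}.$$
The first term is nef and big, because $M$ is nef and $N$ is nef and big. The fractional part $\{\Gamma\}$ has simple normal crossing support and coefficients in $[0,1)$. This contradicts 2.2. ∎

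*Proof of Theorem 1.1.* Set $D:=-(K_X+\Delta)$, $m:=\dim Y$ and $r:=\operatorname{rank}\mathscr G$. We may assume that $r\ge1$. Since $f$ is surjective, we have $r\le n$.

Let $\pi\colon P=\mathbb P(\mathscr G)\to Y$ be the projection, let $\xi$ be a tautological divisor, and set $g:=f\circ\pi$. Then $\mathscr O_P(\xi)$ is a nef quotient of $g^*\Omega_X^1$, and $\xi+g^*D$ is nef. Theorem 1.6 gives $\nu(\xi+g^*D)\le n-1$.

Let $A$ be an ample divisor on $Y$. Since $\mathscr G$ is nef, $\xi+\pi^*A$ is ample. As $\dim P=m+r-1$, we obtain
$$(\xi+g^*D)^n\cdot(\xi+\pi^*A)^{m-n+r-1}=0 .$$
The three divisors $\xi$, $g^*D$ and $\pi^*A$ are nef, so every term in the expansion of this product is zero. In particular,
$$0=\xi^{r-1}\cdot(g^*D)^{n-r+1}\cdot(\pi^*A)^{m-n+r-1}=(f^*D)^{n-r+1}\cdot A^{m-n+r-1}.$$
Therefore $\nu=\nu(f^*D)\le n-r$. ∎

*Proof of Corollary 1.2.* By Theorem 1.1, the dual map $\Omega^1_X\to\mathscr F^*$ is not surjective. Its degeneracy locus is locally defined by the maximal minors of an $r\times\dim X$ matrix. Each of its components therefore has codimension at most $\dim X-r+1$. ∎

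*Proof of Theorem 1.3.* Let $f\colon Y\to X$ be the given morphism. By 2.5, $\mathscr F^*$ is a quotient of $f^*\Omega^1_X$.

Suppose that a closed subset $Z\subset\mathbb P(\mathscr F^*)$ of dimension at most $r-1$ contains all the curves on which $\mathscr O(1)$ is negative. Let $Y'$ be the intersection of $r-1$ general very ample divisors in $\mathbb P(\mathscr F^*)$. Then $Y'$ maps onto $Y$, and $Y'\cap Z$ is finite. Thus $\mathscr O(1)_{|Y'}$ is a nef quotient of the pull-back of $\Omega^1_X$ to $Y'$. This contradicts Theorem 1.1 and proves (1).

Since $\mathscr F^*$ is not nef, there is a curve $C\subset Y$ on whose normalization it is not nef. Under the assumption of (2), this restriction is semistable, so it has negative degree. A semistable bundle of positive degree on a smooth complex projective curve is ample. Hence $\mathscr F_{|C}$ is ample, and (2) follows from 2.5. ∎

*Proof of Corollary 1.4.* The line bundle $\omega_{\mathscr C/S}$ is nef. Indeed, this can be checked after base change to smooth complete curves. It then follows from [Ara71] in genus at least two, and $\omega_{\mathscr C/S}$ is numerically trivial in genus one. If $f$ were an immersion on every member of the family, then $f^*\Omega_X^1\to\omega_{\mathscr C/S}$ would be surjective, contradicting Theorem 1.1. ∎

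**Remark 4.1.** Theorem 1.6 fails for log canonical pairs. Let $C$ be a curve of genus $g\ge2$. Its uniformizing projective structure gives a flat $\mathbb P^1$-bundle $\pi\colon X\to C$, with a section $\Delta$ transverse to the horizontal foliation. We have $\Delta^2=2-2g$. The foliation exhibits $\mathscr O_X(M)$, where $M:=\pi^*K_C$, as a nef quotient of $\Omega^1_X$. However,
$$M-(K_X+\Delta)\equiv\Delta+\pi^*K_C$$
is nef with self-intersection $2g-2>0$.

**Remark 4.2.** Unlike Bott's theorem, Theorem 1.6 needs $M$ to be nef. Take $X=\mathbb P^n$, $\Delta=0$ and $Y=\mathbb P(\Omega_X^1)$, and let $M$ be a tautological divisor. Then $M-f^*K_X$ is ample for $n\ge2$, because $\Omega^1_{\mathbb P^n}(2)$ is globally generated.

By 2.5, a negative answer to the following question for line bundles would prove Touzet's conjecture for foliations by curves.

**Question 4.3.** Can the cotangent bundle of a rationally connected projective manifold have a nonzero nef locally free quotient?
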